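\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Gproj}{Gproj}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title[Brauer--Thrall for Extension-Closed Subcategories]{On the First Brauer--Thrall Conjecture for Gorenstein Projective Modules and Extension-Closed Subcategories}
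\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every CM-bounded Artin algebra is CM-finite, which answers a question of X.-W.~Chen. More generally, the first Brauer--Thrall Conjecture and the inductive step of the second hold in every subcategory that is closed under extensions and direct summands. We show this for modules over finitely generated algebras over commutative artinian rings, and for extended hearts of proper connective dg algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative artinian ring and write $\ell_R$ for length over $R$. We work in either of the following two settings.
\begin{itemize}
\item[(M)] $A$ is a finitely generated associative $R$-algebra, $d=1$, and $\Hc$ is the category of right $A$-modules of finite length over $R$. If $A$ is an Artin algebra, then $\Hc=\fmod(A)$.
\item[(D)] $R$ is a field, $d\geq1$, and $A$ is a proper connective dg algebra, so that $H^*(A)$ is finite dimensional and vanishes in positive degrees. The category $\Hc$ is the \emph{extended heart}, formed by the objects of the derived category $\D(A)$ whose cohomology is finite dimensional and concentrated in the interval $(-d,0]$.
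\end{itemize}
In both settings $\Hc$ is a Hom-finite Krull--Schmidt category, closed under extensions and direct summands in $\D(A)$. We put $\Hom_A\coloneqq\Hom_{\D(A)}$ and call
\[\ell(X)\coloneqq\ell_R(H^*(X))\]
the \emph{length} of $X\in\Hc$. Subcategories of $\Hc$ are always full and closed under isomorphisms, finite direct sums and direct summands, and objects are counted up to isomorphism. A subcategory is \emph{finite} if it has only finitely many indecomposable objects, and \emph{bounded} if their lengths are bounded.

The first Brauer--Thrall Conjecture, proved by Roiter \cite{Roi68} and Auslander \cite{Aus74}, says that the module category of an Artin algebra $\Lambda$ is finite as soon as it is bounded. Smal\o\ \cite{Sma80} added the inductive step of the second conjecture: if there are infinitely many indecomposables of one length, then the same is true for infinitely many lengths.

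Recall that a finitely generated $\Lambda$-module is \emph{Gorenstein projective} if it is the cokernel of a differential in an exact complex $P$ of finitely generated projective modules such that $\Hom_\Lambda(P,\Lambda)$ is exact. These modules form a subcategory $\Gproj(\Lambda)$. The algebra $\Lambda$ is called \emph{CM-finite}, respectively \emph{CM-bounded}, if $\Gproj(\Lambda)$ is finite, respectively bounded. In his list of open problems, Chen \cite[Problem~E]{Che17} asked:
\begin{center}
\emph{Is a CM-bounded Artin algebra necessarily CM-finite?}
\end{center}
Problems A, B and C of that list, which ask for other analogues of the theory of finite representation type, were recently answered in the negative in \cite{KMOT26}. To our knowledge, Problem~E has remained open.

The known Brauer--Thrall theorems for subcategories all need an additional hypothesis. Ringel's theorem \cite{Rin08} covers subcategories closed under submodules or under factor modules. Functorially finite resolving subcategories are treated in \cite{Kre15}, which gives a positive answer for Iwanaga--Gorenstein algebras; see also \cite{Bel11}, and \cite{BL26} for a graded refinement. In \cite{WW25} the Gabriel--Roiter method is extended to extriangulated length categories subject to a finiteness condition. The closest result is due to Schlegel \cite{Sch25}. For finitely generated algebras over a field, he proves the first conjecture and an inductive step for \emph{constructible} subcategories, that is, kernels of finitely presented functors. In setting (D), Mochizuki and Plogmann \cite{MP25} prove a version of the first conjecture for the whole of $\Hc$. However, $\Gproj(\Lambda)$ need not be contravariantly finite \cite{Yos03}, and it need not be constructible (Example~\ref{NotConstructible}). We show that closure under extensions is enough.

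\begin{theorem}\label{BT}
Let $\C\subseteq\Hc$ be an extension-closed subcategory.
\begin{enumerate}
\item If $\C$ is bounded, then $\C$ is finite.
\item If $\C$ has infinitely many indecomposable objects of some length, then there are infinitely many $b\in\NN$ such that $\C$ has infinitely many indecomposable objects of length $b$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{ProblemE}
Every CM-bounded Artin algebra is CM-finite. Moreover, Smal\o's inductive step holds in $\Gproj(\Lambda)$ for every Artin algebra $\Lambda$.
\end{coro}

\begin{proof}
The class $\Gproj(\Lambda)$ is closed under extensions and direct summands by \cite[Thm.~2.5]{Hol04}, so Theorem~\ref{BT} applies. Since $\ell_\Lambda(X)\leq\ell_R(X)\leq\ell_R(\Lambda)\,\ell_\Lambda(X)$, it does not matter which of the two lengths is used.
\end{proof}

The same argument applies to all resolving, thick or wide subcategories, for instance to the modules of finite projective dimension.

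We deduce Theorem~\ref{BT} from a statement in which no subcategory appears. The only \emph{$1$-fold self-extension} of $X\in\Hc$ is $X$. An \emph{$(n+1)$-fold self-extension} of $X$ is the middle term of a triangle $N\to N'\to X\to N[1]$ in which $N$ is an $n$-fold self-extension of $X$. We call $X$ \emph{self-bounded} if there is a common bound, independent of $n$, for the lengths of the indecomposable summands of its $n$-fold self-extensions.

\begin{theorem}\label{MainTheorem}
Let $b\in\NN$.
\begin{enumerate}
\item Only finitely many indecomposable objects of $\Hc$ of length at most $b$ are self-bounded.
\item Let $(X_i)_{i\in\NN}$ be pairwise non-isomorphic indecomposable objects of length at most $b$, and let $c\in\NN$. Then there exists $n$ such that infinitely many indecomposable objects of length greater than $c$ occur as direct summands of $n$-fold self-extensions of the $X_i$.
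\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{BT}]
Suppose that $\C$ has infinitely many indecomposables of length at most $b$, and let $c\in\NN$. The summands given by Theorem~\ref{MainTheorem}(2) lie in $\C$ and have length at most $nb$. Hence infinitely many of them have the same length, which exceeds $c$. This gives both statements.
\end{proof}

Our starting point is the strategy of \cite{MP25}, which for modules is classical \cite[Ch.~VI]{ARS95}. There the Harada--Sai Lemma makes the radical of a bounded category nilpotent, and almost-split morphisms allow one to count the paths in its Auslander--Reiten quiver. We have no almost-split morphisms in $\C$ at our disposal, so we use the two ingredients differently. We place the $X_i$ in a family over a smooth $R$-algebra and restrict it to a generic formal arc through one $X_i$. This gives a module $M$ over $A\otimes_RR[[t]]$, and the quotients $M/t^nM$ are self-extensions of $X_i$. If their summands were bounded, the Harada--Sai Lemma would filter the cohomology of $M[t^{-1}]/M$ in finitely many steps by values of simple functors. The Auslander--Reiten theory of the \emph{ambient} category $\Hc$ shows that these values are too small for this to be possible.

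\begin{rema}
Radical filtrations of functors go back to Auslander \cite{Aus74}. Testing an ultraproduct by finitely presented functors is standard in the model theory of modules \cite{Pre09}, and such model-theoretic methods are combined with the geometry of modules in \cite{Sch25}. In setting (M), the module $M[t^{-1}]/M$ is a Pr\"ufer module in the sense of Ringel \cite{Rin07}.
\end{rema}

\section{The Harada--Sai Lemma along an Arc}\label{SecArc}

We begin with some reductions for Theorem~\ref{MainTheorem}. A decomposition of $R$ into local rings induces a decomposition of $\Hc$. Hence we assume from now on that $R$ is local, with maximal ideal $\m$ and residue field $k$. The truncation functors of the standard $t$-structure are written $\tau^{\leq n}$ and $\tau^{>n}$, as the letter $t$ is used for a variable.

In setting (D), the theorem for a given $d$ implies it for all smaller $d$, so we assume that $A\in\Hc$. We also assume that $A$ is finite dimensional and that $A^i=0$ for $i>0$. This is possible by the argument of \cite[Rem.~3.13]{RS22}, which works over any field. Indeed, let $H$ be a minimal $A_\infty$-model of $A$. By the Yoneda Lemma, $A$ is quasi-isomorphic to the dg endomorphism algebra
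\[E=\prod_{n\geq0}\Hom_k(H\otimes H[1]^{\otimes n},H)\]
of the $A_\infty$-module $H$. The $n$-th factor is finite dimensional and lies in degrees greater than $n-d$, so $\tau^{\leq0}E$ is a model of the required kind.

By a \emph{module} we now mean a dg $A$-module whose underlying complex is concentrated in $(-d,0]$. In setting (M) this is an arbitrary $A$-module. Modules and closed morphisms of degree zero form an abelian category $\M$ with exact products and exact filtered colimits. A module is \emph{finite} if it has finite length over $R$. Finite modules define objects of $\Hc$, and their indecomposable summands are always understood to be taken in $\Hc$.

\begin{lemma}\label{Models}
In setting \textup{(D)}, let $X\in\Hc$ and $m\geq d$. There is a dg module $P$, which is an iterated extension of finitely many modules $A[j]$ with $j\geq0$, such that $\tau^{>-m}P\cong X$ and $\dim_kP$ is bounded in terms of $A$, $m$ and $\ell(X)$. In particular, in both settings, objects of bounded length can be represented by finite modules of bounded $R$-length.
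\end{lemma}

\begin{proof}
We follow \cite[Lem.~2.7]{MP25}, using free modules. Starting with $P_{-1}=0$, suppose that $P_{j-1}\to X$ has a cone $C$ with cohomology in degrees $\leq-j$. Choose $A^r[j]\to C$ surjective on $H^{-j}$, with $r\leq\ell(X)+\dim_kP_{j-1}$. Let $P_j$ be the cone of a chain map representing $A^r[j-1]\to C[-1]\to P_{j-1}$. The octahedral axiom gives a morphism $P_j\to X$ whose cone has cohomology in degrees $\leq-j-1$. Then $P=P_m$ is as required. For $m=d$, the truncation $\tau^{>-d}P$ is a quotient of $P$ lying in $\M$, which proves the last claim.
\end{proof}

In setting (M) the next lemma is due to Harada and Sai \cite{HS70}, and in setting (D) it is \cite[Cor.~3.14]{MP25}.

\begin{lemma}[Harada--Sai Lemma]\label{HS}
For every $c\in\NN$ there exists $l\in\NN$ such that every composition of $l$ non-isomorphisms between indecomposable objects of $\Hc$ of length at most $c$ is zero.
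\end{lemma}

\begin{definition}
An $R$-linear functor from $\M$ to $R$-modules is \emph{coherent} if it commutes with products and filtered colimits. For a commutative $R$-algebra $T$, a \emph{$T$-family} is a module $M$ with an $R$-algebra homomorphism $T\to\End_\M(M)$ that makes $M$ a finitely generated $T$-module. For a homomorphism $\psi\colon T\to B$ of commutative $R$-algebras we write $M_\psi\coloneqq M\otimes_TB$.
\end{definition}

Images and cokernels of morphisms between coherent functors are coherent, and coherent functors commute with arbitrary direct sums.

\begin{lemma}\label{Simple}
Let $Y\in\Hc$.
\begin{enumerate}
\item The functor $\Hom_A(Y,-)$ on $\M$ is coherent.
\item If $S$ is a commutative noetherian $R$-algebra and $M$ is an $S$-family, then $\Hom_A(Y,M[1])$ is a finitely generated $S$-module.
\item If $Y$ is indecomposable, then $\Hom_A(Y,-)$ has a coherent quotient functor $F_Y$ such that
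\[F_Y(X)=\Hom_A(Y,X)/\rad_\Hc(Y,X)\]
for every finite module $X$. In particular, $F_Y(X)\neq0$ if and only if $Y$ is a direct summand of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first setting (D). Take $P$ as in Lemma~\ref{Models} with $\tau^{>-d-1}P\cong Y$. By adjunction, $\Hom_A(Y,M[j])\cong\Hom_A(P,M[j])$ naturally in $M\in\M$, for $j=0,1$. The right-hand side is the $j$-th cohomology of a complex whose underlying graded module is a finite sum of shifts of $M$. This proves (1) and (2). If $Y$ is indecomposable, there is a left almost split morphism $Y\to E$ in $\Hc$, by \cite[Cor.~3.3, Prop.~3.7]{MP25}. The cokernel $F_Y$ of $\Hom_A(E,-)\to\Hom_A(Y,-)$ satisfies (3).

Now consider setting (M). If $a_1,\dots,a_s$ generate $A$, then the maps $y\otimes a\mapsto ya_j\otimes a-y\otimes a_ja$ give an exact sequence
\[(Y\otimes_RA)^s\longrightarrow Y\otimes_RA\longrightarrow Y\longrightarrow0.\]
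Hence $Y$ is finitely presented, which proves (1). The kernel $\Omega$ of a surjection $A^r\to Y$ is finitely generated. Thus $\Hom_A(\Omega,M)$ embeds into a finite power of $M$, and it surjects onto $\Ext^1_A(Y,M)$. This proves (2).

For (3), let $\DD$ be Matlis duality over $R$. The left $A$-module $\DD Y$ is also finitely presented, so $-\otimes_A\DD Y$ is coherent. For finite $X$ there is a natural isomorphism $X\otimes_A\DD Y\cong\DD\Hom_A(X,Y)$. Choose a non-zero element $\chi\in Y\otimes_A\DD Y\cong\DD\End_A(Y)$ that vanishes on the radical, and let $F_Y$ be the image of
\[\Hom_A(Y,-)\longrightarrow-\otimes_A\DD Y,\qquad f\longmapsto(f\otimes1)(\chi).\]
For finite $X$, a morphism $f\colon Y\to X$ is sent to the functional $g\mapsto\chi(gf)$. This is zero if $f$ is radical. Otherwise $f$ is a section, so $gf$ runs through all of $\End_A(Y)$ and the functional is non-zero.
\end{proof}

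We fix a functor $F_Y$ for every indecomposable $Y$.

\begin{definition}
A module $G$ is \emph{purely infinite} if $H^*(G)\neq0$ and $F_Y(G)=0$ for every indecomposable $Y\in\Hc$.
\end{definition}

A non-empty direct sum of copies of $G$ is purely infinite if and only if $G$ is. The following proposition is the central step of the paper.

\begin{prop}\label{Arc}
Let $S=R[[t]]$ and let $M$ be an $S$-family on which $t$ acts injectively. If $M[t^{-1}]$ is purely infinite, then the indecomposable summands of the objects $M/t^nM$, $n\geq1$, have unbounded length.
\end{prop}

\begin{proof}
Suppose that all these summands have length at most $c$. Let $\B\subseteq\Hc$ consist of the finite direct sums of indecomposables of length at most $c$, and let $J$ be the radical of $\B$. By Lemma~\ref{HS} we have $J^l=0$ for some $l$. Put
\[L\coloneqq M[t^{-1}]/M=\bigcup_nL_n,\qquad L_n\coloneqq t^{-n}M/M\cong M/t^nM\in\B.\]

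\textbf{First Step}: We filter $H^*(L)$. For $X\in\B$, let $H_j(X)\subseteq H^*(X)$ be the sum of the images of the maps $H^*(f)$ with $f\in J^j(X',X)$ and $X'\in\B$. This defines subfunctors
\[H^*=H_0\supseteq H_1\supseteq\dots\supseteq H_l=0\]
on $\B$, and $Q_j\coloneqq H_j/H_{j+1}$ annihilates $J$. For indecomposable $Y\in\B$, choose a basis of $Q_j(Y)$ over the division ring $\End_A(Y)/J(Y,Y)$, and let $m(j,Y)<\infty$ be its cardinality. By the Yoneda Lemma these bases define a natural transformation
\[\bigoplus_Y\bigl(\Hom_A(Y,-)/J(Y,-)\bigr)^{m(j,Y)}\longrightarrow Q_j,\]
where $Y$ runs through the indecomposables of $\B$. It is bijective on every indecomposable object, and hence an isomorphism.

The ring $S$ acts on each $L_n$ by endomorphisms, compatibly with the inclusions $L_n\subseteq L_{n+1}$. We evaluate the above functors on the $L_n$ and pass to the colimit. Since $H^*$ and the $F_Y$ commute with filtered colimits, $H^*(L)$ has a finite filtration by $S$-submodules with factors
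\begin{equation}\label{Factors}
\bigoplus_YF_Y(L)^{m(j,Y)},\qquad0\leq j<l.
\end{equation}

\textbf{Second Step}: Each sum \eqref{Factors} has only finitely many non-zero terms. Indeed, $L$ is a quotient of a finite power of $S[t^{-1}]/S$, and the latter has a finite filtration with factors $k((t))/k[[t]]$. So $L$ is an artinian $S$-module, and the same holds for its subquotient \eqref{Factors}.

\textbf{Third Step}: Each $F_Y(L)$ is finitely generated over $S$. Consider the exact sequence of $S$-modules
\[\Hom_A(Y,M[t^{-1}])\overset{\alpha}{\longrightarrow}\Hom_A(Y,L)\longrightarrow\Hom_A(Y,M[1]).\]
The composition of $\alpha$ with the surjection $\Hom_A(Y,L)\to F_Y(L)$ factors through $F_Y(M[t^{-1}])=0$. Thus $F_Y(L)$ is a subquotient of $\Hom_A(Y,M[1])$, and Lemma~\ref{Simple}(2) applies.

The three steps show that $H^*(L)$ is finitely generated over $S$. By the exact sequence
\[H^*(M)\longrightarrow H^*(M[t^{-1}])\longrightarrow H^*(L),\]
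so is $H^*(M[t^{-1}])$. As $t$ acts bijectively on this module, it vanishes by Nakayama's Lemma. This contradicts the assumption that $M[t^{-1}]$ is purely infinite.
\end{proof}

\section{Smooth Families}\label{SecFamilies}

In this section we construct arcs to which Proposition~\ref{Arc} applies. Throughout the section, $T$ is a smooth $R$-algebra such that $\bar T\coloneqq T/\m T$ is an integral domain. We denote by $K$ the localisation of $T$ at the prime ideal $\m T$.

\begin{definition}
A homomorphism $\psi\colon T\to B$ of commutative $R$-algebras is \emph{generic} if $B$ is non-zero and flat over $R$, and $\psi$ sends every element outside $\m T$ to a unit. The \emph{generic fibre} of a $T$-family $M$ is the module $M_K\coloneqq M\otimes_TK$. We call $M$ \emph{normally free} if every $\m^jM/\m^{j+1}M$ is a free $\bar T$-module.
\end{definition}

\begin{lemma}\label{GenericFibre}
Let $M$ be a $T$-family and let $\psi\colon T\to B$ be generic. Then $M_\psi$ is isomorphic in $\M$ to a non-empty direct sum of copies of $M_K$. In particular, $M_\psi$ is purely infinite if and only if $M_K$ is.
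\end{lemma}

\begin{proof}
The map $\psi$ factors through $K$, and it suffices to see that $B$ is free over $K$. Lifting a basis of $B/\m B$ over the field $K/\m K$, we get a $K$-linear map $K^{(I)}\to B$ that is bijective modulo $\m$. It is surjective because $\m$ is nilpotent. Its kernel $V$ satisfies $V=\m V$ because $B$ is flat over $R$, and so $V=0$.
\end{proof}

\begin{lemma}\label{SelfExt}
Let $M$ be a normally free $T$-family.
\begin{enumerate}
\item For every $R$-algebra homomorphism $\psi\colon T\to R[[t]]$, the element $t$ acts injectively on $M_\psi$.
\item Let $\psi\colon T\to R[t]/(t^n)$ be an $R$-algebra homomorphism, with reduction $\varphi\colon T\to R$ modulo $t$. Then $M_\psi$ is an $n$-fold self-extension of $M_\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we regard $R$ as a $T$-module through the reduction of $\psi$ modulo $t$. As $T$ is flat over $R$, we have $\Tor_1^T(\bar T,R)\cong\Tor_1^R(k,R)=0$. Since $M$ has a finite filtration whose factors are free over $\bar T$, it follows that $\Tor_1^T(M,R)=0$. Therefore $M\otimes_T-$ preserves the exactness of
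\[0\to R[[t]]\overset{t}{\to}R[[t]]\to R\to0\quad\text{and}\quad0\to R[t]/(t^{n-1})\overset{t}{\to}R[t]/(t^n)\to R\to0.\]
This gives (1), and (2) follows by induction on $n$.
\end{proof}

\begin{lemma}\label{GenericArc}
Every $R$-algebra homomorphism $\varphi\colon T\to R$ lifts to a homomorphism $T\to R[[t]]$ whose composition with $R[[t]]\to R((t))$ is generic.
\end{lemma}

\begin{proof}
The ring $R((t))$ is flat over $R$ and local with residue field $k((t))$. So it suffices to find a lift that induces an injection $\bar T\to k[[t]]$. After inverting an element outside $\varphi^{-1}(\m)$, we may assume that $T$ is \'etale over a polynomial ring $R[x_1,\dots,x_r]$. After a translation, $\varphi(x_j)=0$ for all $j$.

Let $k_0$ be the prime field of $k$. The set $tk_0[[t]]$ is uncountable, so it contains $r$ elements that are algebraically independent over $k_0$. They remain so over $k$, because $k\otimes_{k_0}k_0[[t]]\to k[[t]]$ is injective. Lift them to $u_1,\dots,u_r\in tR[[t]]$. Since $T$ is \'etale over $R[x_1,\dots,x_r]$ and $R[[t]]$ is $t$-adically complete, the assignment $x_j\mapsto u_j$ extends to a lift $T\to R[[t]]$ of $\varphi$. The kernel of $\bar T\to k[[t]]$ meets $k[x_1,\dots,x_r]$ in zero. As $\bar T$ is a domain that is algebraic over this subring, the kernel is zero.
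\end{proof}

\begin{prop}\label{Jets}
Let $M$ be a normally free $T$-family with purely infinite generic fibre. Let $\varphi\colon T\to R$ be an $R$-algebra homomorphism and $c\in\NN$. Then there exist $n\geq1$ and a lift $\psi\colon T\to R[t]/(t^n)$ of $\varphi$ such that $M_\psi$ has an indecomposable summand of length greater than $c$. In particular, $M_\varphi$ is not self-bounded.
\end{prop}

\begin{proof}
Let $\gamma\colon T\to R[[t]]$ be a lift as in Lemma~\ref{GenericArc}. Then $t$ acts injectively on $M_\gamma$ by Lemma~\ref{SelfExt}(1), and $M_\gamma[t^{-1}]$ is purely infinite by Lemma~\ref{GenericFibre}. By Proposition~\ref{Arc}, we can take for $\psi$ the reduction of $\gamma$ modulo a suitable power $t^n$. The last claim follows from Lemma~\ref{SelfExt}(2).
\end{proof}

\section{Proof of Theorem~\ref{MainTheorem}}\label{SecProof}

It remains to place a sequence of modules in a smooth family. Fix a non-principal ultrafilter $\mathcal U$ on $\NN$. We say that a statement holds for \emph{almost all} $i$ if it holds on a set in $\mathcal U$. The ultraproduct of a sequence $(V_i)$ is the filtered colimit
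\[[V_i]\coloneqq\varinjlim_{I\in\mathcal U}\prod_{i\in I}V_i,\]
formed degreewise for dg modules. Taking ultraproducts is exact, so it commutes with cohomology. Moreover, $F([V_i])\cong[F(V_i)]$ for every coherent functor $F$, and this vanishes if and only if $F(V_i)=0$ for almost all $i$. We write $R'\coloneqq[R]$ and $k'\coloneqq[k]$ for the ultrapowers, and put $A'\coloneqq A\otimes_RR'$. An ultraproduct of dg $A$-modules is a dg $A'$-module. The following facts are standard.

\begin{lemma}\label{Ultra}
The following statements hold.
\begin{enumerate}
\item The ring $R'$ is artinian, local and flat over $R$. Its maximal ideal is $\m R'$, and its residue field $k'$ is separable over $k$. If $\ell_R(V_i)=m$ for almost all $i$, then $\ell_{R'}([V_i])=m$.
\item Let $X_i$ and $Z_i$ be finite modules of bounded $R$-length. If $[X_i]\cong[Z_i]$ as dg $A'$-modules, then $X_i\cong Z_i$ in $\M$ for almost all $i$.
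\item Let $T$ be a finitely generated commutative $R$-algebra and $M$ a $T$-family. Every $R$-algebra homomorphism $\psi\colon T\to R'[t]/(t^n)$ is induced by $R$-algebra homomorphisms $\psi_i\colon T\to R[t]/(t^n)$, defined for almost all $i$. Two such sequences agree for almost all $i$, and $M_\psi\cong[M_{\psi_i}]$ as dg $A'$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a finitely generated $R$-module $V$, a finite presentation shows that $V\otimes_RR'\cong[V]$. Hence $R'$ is flat and $R'/\m R'=k'$. An ultraproduct of composition series of length $m$ is a composition series of length $m$. In particular $R'$ is artinian. For every finite field extension $k_1$ of $k$, the ring $k_1\otimes_kk'\cong[k_1]$ is a field, so $k'$ is separable over $k$.

(2) The $X_i$ have presentations of bounded size over $R$. Hence an $R'$-linear map $[X_i]\to[Z_i]$ of degree zero is induced by $R$-linear maps $f_i\colon X_i\to Z_i$ of degree zero. If it is bijective and commutes with the differential and with finitely many generators of $A$, then the same holds for almost all $f_i$.

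(3) We have $R'[t]/(t^n)=[R[t]/(t^n)]$. The claims on $\psi$ hold because $T$ is a finitely presented $R$-algebra. The natural map $M_\psi\to[M_{\psi_i}]$ is bijective because $M$ is a finitely presented $T$-module.
\end{proof}

By (1), the pair $(R',A')$ again satisfies the conventions of Section~\ref{SecArc}, with the same $d$. We denote the corresponding category by $\Hc'$.

The next lemma is what allows imperfect residue fields and mixed characteristic. Its proof uses $p$-bases in the manner of Cohen's structure theory; see \cite[\S\S26--29]{Mat86} for the facts that we need.

\begin{lemma}\label{Smooth}
Every finite subset $\Sigma\subseteq R'$ is contained in a smooth $R$-subalgebra $T\subseteq R'$ such that $T/\m T\to k'$ is injective.
\end{lemma}

\begin{proof}
If $k$ has characteristic zero, then $R$ contains a coefficient field and $R'=R\otimes_kk'$. We have $\Sigma\subseteq R\otimes_k\bar T$ for a finitely generated $k$-subalgebra $\bar T\subseteq k'$. After inverting one element, $\bar T$ is smooth, and we take $T=R\otimes_k\bar T$.

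Let $k$ have characteristic $p>0$. Since $p\in\m$, a congruence $a\equiv a'$ modulo $\m^jR'$ with $j\geq1$ implies $a^p\equiv a'^p$ modulo $\m^{j+1}R'$. So there is a power $q$ of $p$ such that $a^q$ depends only on the residue class $\bar a\in k'$ of $a\in R'$.

Choose a $p$-basis $(b_\lambda)$ of $k'$ over $k$ and lifts $\beta_\lambda\in R'$. The $k$-algebra $k'$ is generated by the $b_\lambda$ and the $q$-th powers. As $\m$ is nilpotent, the $R$-algebra $R'$ is generated by the $\beta_\lambda$ and the $q$-th powers. Hence, for suitable indices and suitable $a_j\in R'$,
\[\Sigma\subseteq R[\beta_1,\dots,\beta_s,a_1^q,\dots,a_m^q].\]
The field $\kappa\coloneqq k(b_1,\dots,b_s,\bar a_1,\dots,\bar a_m)\subseteq k'$ is finitely generated and separable over $k$. The differentials of $b_1,\dots,b_s$ are linearly independent in $\Omega_{k'/k}$, and hence in $\Omega_{\kappa/k}$. So these elements extend to a separating transcendence basis $b_1,\dots,b_r$ of $\kappa$ over $k$. Choose lifts $\beta_{s+1},\dots,\beta_r\in R'$ of the new elements.

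As $\kappa$ is finite and separable over $k(b_1,\dots,b_r)$, it has an \'etale $k[b_1,\dots,b_r]$-subalgebra $\bar T$ containing all $\bar a_j$. Lift $\bar T$ to an \'etale algebra $T$ over the polynomial ring $R[x_1,\dots,x_r]$, where $x_j$ reduces to $b_j$. Since $\m R'$ is nilpotent, the assignment $x_j\mapsto\beta_j$ extends to a homomorphism $T\to R'$ that reduces to the inclusion $\bar T\subseteq k'$. By flatness, the associated graded map for the $\m$-adic filtrations is
\[\operatorname{gr}(R)\otimes_k\bar T\longrightarrow\operatorname{gr}(R)\otimes_kk'.\]
Thus $T\to R'$ is injective. Its image contains the $\beta_j$. It also contains a lift of each $\bar a_j$, and therefore $a_j^q$. So it contains $\Sigma$.
\end{proof}

\begin{prop}\label{Spread}
Let $(X_i)$ be finite modules of bounded $R$-length. Then there exist a smooth $R$-algebra $T$ such that $T/\m T$ is a domain, a normally free $T$-family $M$, and a generic homomorphism $\varphi=[\varphi_i]\colon T\to R'$ such that
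\[M_\varphi\cong[X_i]\qquad\text{and}\qquad M_{\varphi_i}\cong X_i\quad\text{for almost all }i.\]
\end{prop}

\begin{proof}
By Lemma~\ref{Ultra}(1), $G\coloneqq[X_i]$ is finitely presented over $R'$. So there are a finitely generated $R$-subalgebra $B\subseteq R'$ and a finitely generated graded $B$-module $V$, concentrated in $(-d,0]$, with $V\otimes_BR'\cong G$. After enlarging $B$, the differential of $G$ and the actions of finitely many homogeneous generators of $A$ are induced by homogeneous endomorphisms of $V$.

The axioms of a dg $A$-module require certain elements of $\End_B(V)$ to vanish, and each of them vanishes after extending scalars to $R'$. There may be infinitely many such elements, but they span a finitely generated $B$-module because $B$ is noetherian. Hence, after enlarging $B$ once more, $V$ is a $B$-family and $V\otimes_BR'\cong G$ as dg $A'$-modules.

Choose $T\supseteq B$ as in Lemma~\ref{Smooth} and put $M\coloneqq V\otimes_BT$. The ring $T/\m T$ is a domain and the inclusion $\varphi\colon T\to R'$ is generic. Only finitely many of the finitely generated $T/\m T$-modules $\m^jM/\m^{j+1}M$ are non-zero, so they all become free after inverting one element of $T\setminus\m T$. This element is a unit in $R'$, so we may replace $T$ by its localisation. The last claim follows from Lemma~\ref{Ultra}(2) and (3).
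\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
Let $(X_i)$ be pairwise non-isomorphic indecomposable objects of length at most $b$. By Lemma~\ref{Models} we may represent them by finite modules of bounded $R$-length. Take $T$, $M$ and $\varphi=[\varphi_i]$ as in Proposition~\ref{Spread}. For each indecomposable $Y$, there is at most one $i$ with $F_Y(X_i)\neq0$. Moreover, $H^*(X_i)\neq0$ for all $i$. Hence $M_\varphi\cong[X_i]$ is purely infinite, and by Lemma~\ref{GenericFibre} so is the generic fibre $M_K$.

By Proposition~\ref{Jets}, the object $X_i\cong M_{\varphi_i}$ is not self-bounded for almost all $i$. So no such sequence consists of self-bounded objects, which proves (1).

For (2) we need a value of $n$ that does not depend on $i$. We obtain it by applying Proposition~\ref{Jets} over $R'$. Put $T'\coloneqq T\otimes_RR'$ and $M'\coloneqq M\otimes_RR'$. Then $T'$ is smooth over $R'$. Since $R'$ is flat over $R$, all $\m^jM'/\m^{j+1}M'$ are free over $T'/\m T'=\bar T\otimes_kk'$.

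\textbf{First Step}: The ring $\bar T\otimes_kk'$ is a domain, and the generic fibre of $M'$ is purely infinite over $A'$. The homomorphisms $\varphi_i\otimes R'\colon T'\to R'$ induce a homomorphism $\varphi'\colon T'\to[R']$ to the ultrapower of $R'$. We claim that its reduction $\bar T\otimes_kk'\to[k']$ is injective. Let $\sum_jf_j\otimes a_j$ be in the kernel, with the $a_j\in k'$ linearly independent over $k$. Then $\sum_j\bar\varphi_i(f_j)a_j=0$ for almost all $i$, where bars denote reduction modulo $\m$. Hence $\bar\varphi(f_j)=0$ for all $j$, and $f_j=0$ because $\varphi$ is generic. Thus $\bar T\otimes_kk'$ is a domain and $\varphi'$ is generic.

By Lemma~\ref{Ultra}(3), applied over $R'$, we have $M'_{\varphi'}\cong[X_i\otimes_RR']$. This module has non-zero cohomology. In view of Lemma~\ref{GenericFibre}, it now suffices to show that $X_i\otimes_RR'$ and $X_j\otimes_RR'$ have no common non-zero summand in $\Hc'$ for $i\neq j$. As $R'$ is free over $R$, adjunction and Lemma~\ref{Simple}(1) give isomorphisms
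\[\Hom_{A'}(X\otimes_RR',Z\otimes_RR')\cong\Hom_A(X,Z\otimes_RR')\cong\Hom_A(X,Z)\otimes_RR'\]
for finite modules $X$ and $Z$, compatible with composition. So an endomorphism of $X_i\otimes_RR'$ that factors through $X_j\otimes_RR'$ lies in the nilpotent ideal $\rad\End_A(X_i)\otimes_RR'$. It cannot be a non-zero idempotent.

\textbf{Second Step}: We construct the self-extensions. Apply Proposition~\ref{Jets} to $M'$ and the $R'$-algebra homomorphism $T'\to R'$ that extends $\varphi$. We obtain $n\geq1$ and a lift $\psi\colon T\to R'[t]/(t^n)$ of $\varphi$ such that $N\coloneqq M_\psi$ has an indecomposable summand in $\Hc'$ of length greater than $c$. Write $\psi=[\psi_i]$ and $N_i\coloneqq M_{\psi_i}$, so that $N\cong[N_i]$. For almost all $i$, the map $\psi_i$ lifts $\varphi_i$, and $N_i$ is an $n$-fold self-extension of $X_i$ by Lemma~\ref{SelfExt}(2). In particular, $\ell(N_i)\leq nb$.

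\textbf{Third Step}: Almost all $N_i$ have an indecomposable summand $Y_i$ of length greater than $c$. Otherwise, for almost all $i$ there is an isomorphism
\[N_i\cong N_{i,1}\oplus\dots\oplus N_{i,nb}\]
in $\Hc$ with $\ell(N_{i,j})\leq c$, where zero summands are allowed. Represent it by a roof of two quasi-isomorphisms of dg modules. Since ultraproducts are exact, we get
\[N\cong[N_{i,1}]\oplus\dots\oplus[N_{i,nb}]\]
in $\Hc'$. Each summand has length at most $c$ by Lemma~\ref{Ultra}(1). By the Krull--Schmidt property, this contradicts the choice of $\psi$.

\textbf{Fourth Step}: There are infinitely many pairwise non-isomorphic $Y_i$. The homomorphism $\psi$ is generic, because $\varphi$ is generic, $t$ is nilpotent, and $R'[t]/(t^n)$ is flat over $R$. By Lemma~\ref{GenericFibre}, the module $N$ is purely infinite \emph{over $A$}. If the $Y_i$ belonged to finitely many isomorphism classes, then a single indecomposable $Y\in\Hc$ would be a summand of almost all $N_i$. This would give $F_Y(N)\cong[F_Y(N_i)]\neq0$, a contradiction. This proves (2).
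\end{proof}

\section{Examples}

The first two examples show that the statements cannot be improved in the obvious directions.

\begin{ex}\label{Kronecker}
Let $A$ be the Kronecker algebra over an infinite field $k$, and let $X_\lambda$ be the representation $k\rightrightarrows k$ with maps $1$ and $\lambda\in k$. These modules are the fibres of the family $k[z]\rightrightarrows k[z]$ with maps $1$ and $z$. The arc $z\mapsto\lambda+t$ produces the indecomposable self-extensions of $X_\lambda$ given by Jordan blocks.

The finite direct sums of the $X_\lambda$ form a subcategory that is bounded but not finite, although it is closed under kernels and cokernels. So closure under extensions cannot be omitted in Theorem~\ref{BT}. The tube containing $X_0$ gives an extension-closed subcategory that is not finite and has at most one indecomposable of each length. So the hypothesis of Theorem~\ref{BT}(2) cannot be weakened to $\C$ not being finite.
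\end{ex}

\begin{ex}
Over $k[x]/(x^2)$ the simple module has a non-split self-extension, but it is self-bounded. Thus Theorem~\ref{MainTheorem}(1) says more than that there are only finitely many rigid indecomposables of each length.

Finite generation of $A$ is needed in setting (M). The algebra $\prod_{\NN}k$ has infinitely many one-dimensional modules, and all its finite-dimensional modules are semisimple.
\end{ex}

The last example shows that $\Gproj(\Lambda)$ is in general outside the scope of \cite{Sch25}. It is a variation on well-known constructions with the quantum exterior algebra; compare \cite{RZ20}.

\begin{ex}\label{NotConstructible}
Let $B=\mathbb C\langle x,y\rangle/(x^2,y^2,xy+2yx)$, a self-injective algebra of dimension $4$. For $\lambda\in\mathbb C$ put $u_\lambda=x+\lambda y$ and $X_\lambda=B/u_\lambda B$. We have $u_\lambda u_\mu=(\lambda-2\mu)yx$ and $\dim u_\lambda B=2$. So left multiplication gives an exact complex
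\[P_\lambda\colon\quad\cdots\longrightarrow B\xrightarrow{u_{\lambda/2}}B\xrightarrow{u_\lambda}B\xrightarrow{u_{2\lambda}}B\longrightarrow\cdots.\]
Consider the one-point extension
\[\Lambda=\begin{pmatrix}\mathbb C&X_1\\0&B\end{pmatrix}.\]
Then $B$ is a quotient algebra of $\Lambda$ and a projective right $\Lambda$-module, and $\Hom_\Lambda(P_\lambda,\Lambda)\cong\Hom_B(P_\lambda,B\oplus X_1)$. Right multiplication by $u_\mu$ on the two-dimensional space $X_1$ has rank one for $\mu\neq1$ and is zero for $\mu=1$. Hence $X_\lambda\in\Gproj(\Lambda)$ for $\lambda\notin2^{\mathbb Z}$, whereas $\Ext_\Lambda^{j+1}(X_{2^j},\Lambda)\neq0$ for all $j\geq0$.

For a finitely presented functor $F$, the dimension of $F(X_\lambda)$ is determined by the ranks of finitely many matrices that depend polynomially on $\lambda$. It is therefore constant outside a finite set. As infinitely many $X_\lambda$ are Gorenstein projective and infinitely many are not, $\Gproj(\Lambda)$ is not constructible.
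\end{ex}

\section{Final Remarks}

The proof of Theorem~\ref{MainTheorem} respects the vanishing of a coherent functor. This gives a common generalisation of Theorem~\ref{BT} in setting (M) and of the constructible case. The latter, treated in \cite{Sch25}, is the case where $R$ is a field and $\C=\Hc$.

\begin{prop}
In setting \textup{(M)}, let $\C\subseteq\Hc$ be an extension-closed subcategory and let $F$ be a coherent functor. Then both conclusions of Theorem~\ref{BT} hold for $\{X\in\C\colon F(X)=0\}$.
\end{prop}

\begin{proof}
In the proof of Theorem~\ref{MainTheorem}(2), suppose that $X_i\in\C$ and $F(X_i)=0$ for all $i$. Then $F(M_\varphi)=0$. Both $\varphi$ and $\psi$ are generic, so Lemma~\ref{GenericFibre} gives first $F(M_K)=0$ and then $F(N)=0$. Thus $F(N_i)=0$, and hence $F(Y_i)=0$, for almost all $i$. By the Fourth Step, these $Y_i$ still belong to infinitely many isomorphism classes. We conclude as in the proof of Theorem~\ref{BT}.
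\end{proof}

\begin{rema}
By Example~\ref{Kronecker}, the second Brauer--Thrall Conjecture itself fails for general extension-closed subcategories. We do not know whether it holds for $\Gproj(\Lambda)$ when $\Lambda$ is an arbitrary finite-dimensional algebra over an infinite field. Corollary~\ref{ProblemE} reduces this question to finding, for a CM-infinite algebra, a single dimension in which there are infinitely many indecomposable Gorenstein projective modules.
\end{rema}

\end{document}
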